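# A short colouring proof of the asymptotic dimension bound for HNN extensions and graphs of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tselekidis proved that $\operatorname{asdim}(G*_N)\le\max\{\operatorname{asdim}G,\ \operatorname{asdim}N+1\}$. He deduced the corresponding bound for graphs of groups, and that finitely generated one-relator groups have asymptotic dimension at most two. We give a short proof directly from the definition of asymptotic dimension. It treats all actions of countable groups on trees at once, and uses neither normal forms nor Dranishnikov's Partition Theorem.

## 1. Introduction

**Theorem.** *Let $n\ge 1$, and let a countable group $\Gamma$ act on a simplicial tree $T$. Suppose that every vertex stabilizer has asymptotic dimension at most $n$, and every (setwise) edge stabilizer has asymptotic dimension at most $n-1$. Then $\operatorname{asdim}\Gamma\le n$.*

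The fundamental group of a graph of groups acts on its Bass–Serre tree, with stabilizers isomorphic to the vertex and edge groups [11]. The Theorem therefore gives the following.

**Corollary 1.** *If $\Gamma$ is the fundamental group of a finite graph of countable groups, with vertex groups $G_v$ and edge groups $G_e$, then*
$$\operatorname{asdim}\Gamma\le\max_{v,e}\{\operatorname{asdim}G_v,\ \operatorname{asdim}G_e+1\}.$$
*In particular,*
$$\operatorname{asdim}(G*_N)\le\max\{\operatorname{asdim}G,\ \operatorname{asdim}N+1\},$$
$$\operatorname{asdim}(A*_CB)\le\max\{\operatorname{asdim}A,\ \operatorname{asdim}B,\ \operatorname{asdim}C+1\}.$$

### Previous results

For finitely generated vertex groups, Bell and Dranishnikov [2] proved the bound $\max_v\operatorname{asdim}G_v+1$. Dranishnikov [5] obtained the sharp bound for amalgams using his Partition Theorem. Tselekidis [12] obtained it for HNN extensions, and combined the two cases to treat graphs of groups. He deduced Dranishnikov's conjecture on one-relator groups, and recovered Wright's computation [13] for right-angled Artin groups. Hamann [8] proved a related bound for tree amalgamations of graphs.

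The simplest earlier proof I know is that of [5, 12]. It estimates distances using normal forms, and applies the Finite and Infinite Union Theorems of [1]. It then constructs a partition of the Cayley graph, identifies the boundaries of the pieces, and invokes the Partition Theorem. Amalgams and HNN extensions are treated separately.

### What is new

The contribution is the proof, which makes two simplifications.

1. **A height function replaces the normal forms and the Infinite Union Theorem.** The height of $x\in\Gamma$ is the distance from the root of $T$ to $xK$, for a suitable finite subtree $K$.
2. **A colouring rule replaces the Partition Theorem.** Cut $\Gamma$ into slabs by height. The wall between two slabs needs only $n$ of the $n+1$ colours, so we omit colour $j \bmod (n+1)$ from the $j$-th wall. Every monochromatic chain is then trapped in $n+1$ consecutive slabs.

Sections 2 and 3 contain the whole proof and quote no theorem of dimension theory. Finite generation and cocompactness are not needed. Section 4 derives the two applications.

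Several ingredients have known sources. Lemma 1 is the standard argument behind the Finite Union Theorem [1], in the language of chains used in [4]. Lemma 3 is a version of a lemma of [2], with a different proof. Cutting the tree at regularly spaced depths is the strategy of [5, 12]. Omitting colours periodically along a layering is a device from clustered graph colouring; see [7, 9].

## 2. Colourings

An *$r$-chain* in a metric space is a finite sequence of points in which consecutive points are at distance at most $r$. The *$r$-components* of a subset $A$ are the classes of points joined by $r$-chains in $A$. A colouring of $A$ is *$(r,D)$-good* if every monochromatic $r$-chain in $A$ has diameter at most $D$. This property passes to subsets, and can be checked on each $r$-component separately.

A family of sets has *dimension at most $m$* if for every $r>0$ there is a $D$ such that every member has an $(r,D)$-good colouring with $m+1$ colours. For a single set $A$, this is the usual definition of $\operatorname{asdim}A\le m$ (see [3]): the $r$-components of the colour classes form $m+1$ uniformly bounded, $r$-disjoint families covering $A$.

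Write $A^{+s}$ for the set of points within distance $s$ of some point of $A$. For fixed $s$, replacing each member $A$ of a family by $A^{+s}$ does not increase its dimension. Indeed, copying colours from nearby points turns an $(r+2s,D)$-good colouring of $A$ into an $(r,D+2s)$-good colouring of $A^{+s}$.

We give each countable group a left-invariant metric $d$ with finite balls, such as a word metric if the group is finitely generated. The asymptotic dimension does not depend on this choice, because each ball about $1$ in one such metric lies in a ball of any other (see [6]). In particular, subgroups may be given the restricted metric.

**Lemma 1.** *Let $A$ and $B$ be disjoint. An $(r,D)$-good colouring of $A$ and a $(D+2r,E)$-good colouring of $B$ together form an $(r,E+2D+2r)$-good colouring of $A\cup B$.*

*Proof.* Take a monochromatic $r$-chain in $A\cup B$. Every run of consecutive terms in $A$ has diameter at most $D$, so we may assume the chain meets $B$. Its terms in $B$ then form a monochromatic $(D+2r)$-chain, which has diameter at most $E$. Every other term is within $D+r$ of one of these. ∎

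## 3. Proof of the Theorem

Fix a root vertex $o$ of $T$. The *depth* of a vertex is its distance from $o$. For $x\in\Gamma$, let $\ell(x)$ be the depth of $xo$. We abbreviate $\{x\in\Gamma: h(x)\ge j\}$ to $\{h\ge j\}$, and similarly for other conditions.

The first step adjusts $\ell$ by a bounded amount to suit a given scale. It is the only step that uses the action.

**Lemma 2.** *For every $r>0$ there are an integer $k\ge1$ and a function $h:\Gamma\to\mathbb Z$ with the following properties. In* (b) *and* (c), *$j$ ranges over $\mathbb Z$ and $C$ ranges over the $r$-components of $\{h\ge j\}$.*

(a) *$h\le\ell\le h+k$, and $|h(x)-h(y)|\le k$ whenever $d(x,y)\le r$.*

(b) *The sets $C\cap\{h=j\}$ form a family of dimension at most $n$.*

(c) *The sets $C\cap\{h<j\}^{+r}$ form a family of dimension at most $n-1$.*

*Proof.* Let $K$ be a finite subtree containing $go$ for all $g$ with $d(1,g)\le r$. Choose an integer $k\ge\max\{1,\operatorname{diam}K\}$, and put
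$$h(x)=\text{the least depth of a vertex of }xK.$$
If $d(x,y)\le r$, then
$$yo\in xK\cap yK. \tag{1}$$
Hence $h(x)\le\ell(y)\le h(y)+k$. Symmetry and the case $x=y$ give (a).

For a vertex or edge $\sigma$ of $T$, put $X_\sigma=\{x\in\Gamma:\sigma\text{ lies in }xK\}$. The value of $x^{-1}\sigma$ determines the coset $\Gamma_\sigma x$ of the stabilizer $\Gamma_\sigma$. Since $K$ is finite, $X_\sigma$ is a finite union of cosets $\Gamma_\sigma g$. As $d(\gamma,\gamma g)=d(1,g)$, it lies in a bounded neighbourhood of $\Gamma_\sigma$.

Also $X_{g\sigma}=gX_\sigma$, so every nonempty $X_\sigma$ is isometric to one of the finitely many $X_\tau$ with $\tau$ in $K$. Thus the sets $X_v$, for vertices $v$, form a family of dimension at most $n$. The sets $X_e^{+r}$, for edges $e$, form a family of dimension at most $n-1$.

Now let $C$ be an $r$-component of $\{h\ge j\}$. By (1), the union $U=\bigcup_{x\in C}xK$ is a subtree. All its vertices have depth at least $j$. Let $v$ be its unique vertex of least depth.

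If $x\in C$ and $h(x)=j$, then $xK$ has a vertex of depth $j$, which must be $v$. So $C\cap\{h=j\}\subseteq X_v$, proving (b).

If $x\in C$, $d(x,y)\le r$ and $h(y)<j$, then the subtree $yK$ meets $U$ by (1), and has a vertex of smaller depth than $v$. Therefore $v\ne o$, and $yK$ contains the edge $e$ leading from $v$ towards $o$. So $C\cap\{h<j\}^{+r}$ is empty or lies in $X_e^{+r}$, proving (c). ∎

**Lemma 3.** *For each integer $m\ge1$, the sets $\{a\le\ell<a+m\}$, $a\in\mathbb Z$, form a family of dimension at most $n$.*

*Proof.* Fix $r$, and take $h$ and $k$ from Lemma 2. By (a),
$$\{a\le\ell<a+m\}\subseteq\{a-k\le h<a+m\}.$$
So it suffices to find, for each $p\ge0$, a constant $D_p$ such that every set $\{j\le h<j+p\}$ has an $(r,D_p)$-good colouring with colours $0,\dots,n$. Take $D_0=0$.

Given $D_p$, colour $\{j+1\le h<j+1+p\}$ accordingly. For each $r$-component $C$ of $\{h\ge j\}$, give $C\cap\{h=j\}$ a $(D_p+2r,E)$-good colouring with the same colours. By (b), $E$ can be chosen independently of $j$ and $C$. An $r$-chain in $\{j\le h<j+p+1\}$ stays in one $C$, so by Lemma 1 we may take $D_{p+1}=E+2D_p+2r$. ∎

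*Proof of the Theorem.* Fix $r$, and take $h$ and $k$ from Lemma 2. For $j\in\mathbb Z$, define the *slab* $S_j$ and its *wall* $W_j$ by
$$S_j=\{2kj\le h<2k(j+1)\},\qquad W_j=S_j\cap\{h<2kj\}^{+r}.$$
We colour $\Gamma$ with colours $0,\dots,n$. All congruences are modulo $n+1$.

*The walls.* By (c), applied to the $r$-components of $\{h\ge2kj\}$, there is a $D_0$ such that every $W_j$ has an $(r,D_0)$-good colouring with $n$ colours. **On $W_j$, use the $n$ colours not congruent to $j$.** By (a), we have $2kj\le h<2kj+k$ on $W_j$. Points in different walls thus differ in height by more than $k$, and so are more than $r$ apart. Hence the colouring of $W=\bigcup_jW_j$ is $(r,D_0)$-good.

*The remaining points.* By (a), $S_j\subseteq\{2kj\le\ell<2kj+3k\}$. So the slabs form a family of dimension at most $n$, by Lemma 3. For $i=0,\dots,n$ in turn, choose $E_i$ such that every slab has a $(D_i+2r,E_i)$-good colouring with colours $0,\dots,n$. Use such a colouring on $S_j\setminus W_j$ for each $j\equiv i$, and put
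$$D_{i+1}=E_i+2D_i+2r.$$

*Verification.* Consider an $r$-chain of colour $c$. By (a), consecutive terms lie in the same slab or in consecutive slabs. A step between $S_{j-1}$ and $S_j$ has an endpoint in $W_j$, so the chain makes no such step when $j\equiv c$. It therefore stays in $n+1$ consecutive slabs. In particular, it lies in
$$W\cup B_0\cup\dots\cup B_n,$$
where each $B_i$ is a single set $S_j\setminus W_j$ with $j\equiv i$. Adding $B_0,\dots,B_n$ to $W$ one at a time, Lemma 1 shows that the colouring of this union is $(r,D_{n+1})$-good.

So every monochromatic $r$-chain in $\Gamma$ has diameter at most $D_{n+1}$. As $r$ was arbitrary, $\operatorname{asdim}\Gamma\le n$. ∎

## 4. Applications

These deductions follow the same route as in [12], and are included for completeness. The first is the classical Magnus–Moldavanskii induction. It uses Magnus's **Freiheitssatz** [10, Chapter IV, §5]: *if $w$ is a cyclically reduced word in $S$, then any subset of $S$ that omits a generator occurring in $w$ is a basis of a free subgroup of $\langle S\mid w\rangle$.*

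Finite groups have asymptotic dimension $0$. Countable free groups act freely on trees, so by the Theorem they have asymptotic dimension at most $1$.

**Corollary 2.** *If $G=\langle S\mid w\rangle$ with $S$ finite or countable, then $\operatorname{asdim}G\le2$.*

*Proof.* Take $w$ cyclically reduced, and induct on its length $L$. If at most one generator occurs in $w$, then $G$ is the free product of a finite cyclic group and a free group, either possibly trivial. Corollary 1 gives $\operatorname{asdim}G\le1$. Otherwise, let $a\ne b$ be generators occurring in $w$, with exponent sums $\alpha$ and $\beta$.

We first embed $G$ in a group $G'=\langle t,Y\mid w'\rangle$, where $t$ has exponent sum zero in $w'$, and $w'$ has fewer than $L$ letters from $Y^{\pm1}$.

- If $\beta=0$, take $G'=G$ and $t=b$.
- If $\beta\ne0$, take the amalgam $G'=G*_{a=t^\beta}\langle t\rangle$. This is defined because $a$ has infinite order, by the Freiheitssatz. Substituting $a=t^\beta$ and $b=yt^{-\alpha}$ in $w$, with $y$ a new generator replacing $b$, gives the required presentation.

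It suffices to bound $\operatorname{asdim}G'$. Rewrite $w'$ as a word $u$ of length less than $L$ in the letters $x_i=t^ixt^{-i}$, where $x\in Y$ and $i\in\mathbb Z$. Cyclically reduce $u$, which only conjugates $w'$. If $u$ is empty, then $G'$ is free and we are done. Otherwise, let $p$ and $q$ be the least and greatest subscripts in $u$, and put
$$H=\langle x_i\ \ (x\in Y,\ p\le i\le q)\mid u\rangle .$$
By induction, $\operatorname{asdim}H\le2$. By the Freiheitssatz, the generators with $i<q$ form a basis of a free subgroup of $H$, and so do those with $i>p$. Thus
$$\langle H,t\mid tx_it^{-1}=x_{i+1}\ \ (x\in Y,\ p\le i<q)\rangle$$
is an HNN extension of $H$ over a free group. Eliminating the $x_i$ with $i>p$ and putting $x=t^{-p}x_pt^p$ identifies it with $G'$. Corollary 1 gives $\operatorname{asdim}G'\le\max\{2,1+1\}=2$. ∎

**Corollary 3.** *The right-angled Artin group $A(\Lambda)$ of a finite simplicial graph $\Lambda$ has asymptotic dimension equal to the clique number $\omega(\Lambda)$.*

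*Proof.* The group contains $\mathbb Z^{\omega(\Lambda)}$, and $\operatorname{asdim}\mathbb Z^m=m$ (see [3]). This gives the lower bound.

For the upper bound, induct on the number of vertices, starting with the empty graph. Let $v$ be a vertex, and let $\Lambda_v$ be the subgraph induced on its neighbours. Then $A(\Lambda)$ is an HNN extension of $A(\Lambda-v)$ over $A(\Lambda_v)$. Since $\omega(\Lambda-v)\le\omega(\Lambda)$ and $\omega(\Lambda_v)+1\le\omega(\Lambda)$, Corollary 1 completes the induction. ∎
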